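\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Fan}{\mathcal{F}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\pun}{\mathbf{p}_{\mathrm{un}}}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\dotprod}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\ssm}{\smallsetminus}
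\newcommand{\defn}[1]{\textsl{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lc}{lc}

\title{Polytopal realizations of $\mathbf{g}$-vector fans from the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Laurent phenomenon alone forces the polytopality of finite type $\g$-vector fans.
This extends a theorem of Hohlweg, Pilaud and Stella from cluster algebras to arbitrary exchange polynomials, and shows that every finite type Laurent phenomenon algebra, of any rank, has a polytopal cluster complex.
Conversely, every polytopal unimodular fan arises from our construction.
We also determine the dimension of the universal associahedron of a Dynkin type, and show that its number of edges depends on the chosen right hand sides.
\end{abstract}

\maketitle

\section{Introduction}

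The clusters of a finite type cluster algebra~\cite{FZ1,FZ2} label the vertices of a simple polytope, a \defn{generalized associahedron}.
The first such polytopes are due to F.~Chapoton, S.~Fomin and A.~Zelevinsky~\cite{CFZ}.
C.~Hohlweg, C.~Lange and H.~Thomas~\cite{HLT} realized the $\g$-vector fans of acyclic seeds as normal fans.
C.~Hohlweg, V.~Pilaud and S.~Stella~\cite{HPS} then realized all finite type $\g$-vector fans, with right hand sides that do not depend on the initial seed.
Since then, A.~Padrol, Y.~Palu, V.~Pilaud and P.-G.~Plamondon~\cite{PPPP} have described all realizations of these fans.
Newton polytopes of $F$-polynomials have given further constructions, which also cover $\tau$-tilting finite algebras~\cite{BCDMTY,Fei,AHIKM}.

These works rely on root systems, sign-coherence or representation theory.
Such tools are not available for the \defn{Laurent phenomenon algebras} (LP algebras) of T.~Lam and P.~Pylyavskyy~\cite{LP1}, whose exchange polynomials are arbitrary irreducible polynomials and whose finite types are not classified.
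Lam and Pylyavskyy observed in~\cite[Sect.~1]{LP1} that the cluster complexes of finite type LP algebras seem nevertheless to be polytopal.
To our knowledge, this has been established only for special families, see for instance~\cite{LP2,Bhargava}, and in rank at most three, the rank three case being very recent~\cite{RankThree}.

We prove it in every rank, and without using the mutation rule of LP algebras.
A \defn{Laurent pattern} (Definition~\ref{def:pattern}) is a system of clusters which satisfies the Laurent phenomenon and in which every variable~$x$ of a cluster is exchanged by a relation~$xx'=F$, where~$F$ is a non-invertible Laurent polynomial in the other variables.
Each generic valuation~$v$ selects a leading exponent~$\g_v(x)\in\Z^n$ in every cluster variable~$x$.
The usual $\g$-vectors are a special case, so the following statement contains the polytopality theorem of~\cite{HPS}.

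\begin{theorem}
\label{thm:main}
For any Laurent pattern of finite type, there is an explicit integer valued function~$h$ on the cluster variables with the following property.
For every generic valuation~$v$, the cones spanned by the vectors~$\g_v(x)$ of the clusters form a complete unimodular fan~$\Fan_v$ realizing the cluster complex, and~$\Fan_v$ is the normal fan of the lattice polytope
\[
\Asso^h_v := \big\{\p\in\R^n \;\big|\; \dotprod{\g_v(x)}{\p}\le h(x) \text{ for all cluster variables } x\big\}.
\]
\end{theorem}

\begin{corollary}
\label{coro:LP}
The cluster complex of any finite type LP algebra is the boundary complex of a simplicial polytope, and its exchange graph is the graph of the polar simple polytope.
\end{corollary}

The class of fans in Theorem~\ref{thm:main} is as large as it can be.

\begin{theorem}
\label{thm:converse}
A complete unimodular fan is polytopal if and only if it is, up to a lattice automorphism, a $\g$-vector fan of a Laurent pattern of finite type.
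\end{theorem}

The method also applies without finiteness.
In any Laurent pattern the cones form a fan (Theorem~\ref{thm:fan}).
They are all normal cones of a single closed convex set when the valuation is trivial on the coefficients, or when no exchange polynomial is a monomial (Theorem~\ref{thm:infinite}).

As~$h$ does not depend on~$v$, the polytopes~$\Asso^h_v$ are the projections of one \defn{universal associahedron}.
For a cluster algebra with~$N$ cluster variables, this polytope was constructed in~$\R^N$ in~\cite{HPS}.
Computer experiments reported in~\cite[Sect.~7.2]{HPS} suggested that it has codimension~$1$ and that its face lattice is independent of~$h$.
We prove the first prediction and disprove the second.

\begin{theorem}
\label{thm:universal}
For any connected Dynkin type and any exchange submodular function~$h$, the universal associahedron has dimension~$N-1$.
No polytope of smaller dimension projects onto all the associahedra of that type defined by~$h$, compatibly with the labeling of their vertices.
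In type~$A_4$, its number of edges depends on the positive exchange submodular function~$h$.
\end{theorem}

We borrow two ideas.
The first is to lift all fans by one exchange submodular function, as in~\cite{HPS}.
The second is to treat least exponents as $\g$-vectors and to follow monomial valuations through the clusters, as J.~Fei does in his construction of bases of upper LP algebras~\cite{FeiLP}.
The point of our proof is that the widths of Laurent expansions, corrected by the number of prime factors of a leading coefficient, satisfy all the required convexity inequalities at once.

Section~\ref{sec:patterns} introduces Laurent patterns and their $\g$-vectors, and Section~\ref{sec:fans} gives two criteria on normal fans.
We construct the $\g$-vector fan in Section~\ref{sec:gfan} and realize it in Section~\ref{sec:polytopality}.
Section~\ref{sec:examples} treats cluster algebras, LP algebras and monomial patterns.
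Section~\ref{sec:properties} deals with infinite type and with the universal associahedron.

\section{Laurent patterns}
\label{sec:patterns}

\subsection{Clusters and exchange relations}

Fix a unique factorization domain~$R$ with fraction field~$K$, and a field~$\FF$ of rational functions in~$n\ge1$ variables over~$K$.
Let~$\mathbb{T}_n$ be the $n$-regular tree, with the edges at each vertex labeled by~$1,\dots,n$.

\begin{definition}
\label{def:pattern}
A \defn{Laurent pattern} assigns to each vertex~$t$ of~$\mathbb{T}_n$ a \defn{cluster}~$X_t=(x_{1;t},\dots,x_{n;t})$ generating the field~$\FF$ over~$K$, so that:
\begin{enumerate}
\item[(E)] if~$t$ and~$t'$ are joined by an edge labeled~$k$, then~$x_{i;t}=x_{i;t'}$ for~$i\ne k$, and the \defn{exchange polynomial}~$F=x_{k;t}\,x_{k;t'}$ is a non-invertible element of~$R[x_{i;t}^{\pm1}\mid i\neq k]$;
\item[(L)] every \defn{cluster variable}~$x_{i;t}$ belongs to~$R[X_s^{\pm1}]$ for every vertex~$s$.
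\end{enumerate}
\end{definition}

Both conditions are insensitive to units of~$R$.
We identify cluster variables that differ by such a unit, fix representatives, and regard clusters as sets.
Let~$\cX$ be the countable set of cluster variables.
The pattern has \defn{finite type} if~$\cX$ is finite.
Its \defn{cluster complex} consists of all subsets of clusters.
Two clusters are \defn{adjacent} if they occur at the ends of an edge.
We then write~$X\ssm\{x\}=X'\ssm\{x'\}$ and~$xx'=F$.

For a nonzero~$f=\sum_a c_aX^a\in K[X^{\pm1}]$, let~$\supp_X(f):=\{a\in\Z^X\mid c_a\ne0\}$.
We call~$f$ a \defn{monomial} in~$X$ if it has a single term.
The invertible elements of~$R[X^{\pm1}]$ are the monomials whose coefficient is a unit of~$R$.
In particular, $x=F/x'$ is not invertible in~$R[X'^{\pm1}]$.
For~$a\in\Z^X$ and a real function~$h$ defined on~$X$, we set~$\dotprod{a}{h}:=\sum_{y\in X}a_yh(y)$.

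\subsection{Valuations and $\g$-vectors}

A \defn{valuation} is a homomorphism~$v$ from~$\FF^\times$ to a totally ordered abelian group, with~$v(f+f')\ge\min(v(f),v(f'))$ whenever~$f+f'\neq0$.
Let~$\g_v(f)$ be the class of~$v(f)$ in the group~$\Lambda_v:=v(\FF^\times)/v(K^\times)$.
We say that~$v$ is \defn{generic} for a cluster~$X$ if the classes~$\g_v(y)$, for~$y\in X$, are linearly independent over~$\Z$.
In that case, the terms of a nonzero~$f\in K[X^{\pm1}]$ have distinct valuations.
Hence~$f$ has a unique \defn{leading term}~$c_aX^a$ of least valuation, and
\begin{equation}
\label{eq:leading}
v(f)=v(c_aX^a),\qquad \g_v(f)=\sum_{y\in X}a_y\,\g_v(y).
\end{equation}

\begin{lemma}
\label{lem:generic}
If~$v$ is generic for one cluster, then it is generic for all, and~$\g_v(X)$ is a basis of~$\Lambda_v$ for every cluster~$X$.
For adjacent clusters with exchange relation~$xx'=F$, we have
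\begin{equation}
\label{eq:dependence}
\g_v(x)+\g_v(x')=\sum_{y\in X\cap X'}a_y\,\g_v(y),
\end{equation}
where~$a\in\supp_X(F)$ is the leading exponent of~$F$.
\end{lemma}

\begin{proof}
Suppose that~$v$ is generic for~$X$.
Every element of~$\FF^\times$ is a quotient of Laurent polynomials in~$X$, so~$\g_v(X)$ is a basis of~$\Lambda_v$ by~\eqref{eq:leading}.
Applying~\eqref{eq:leading} to~$F$ gives~\eqref{eq:dependence}, which shows that~$\g_v(X')$ is a basis as well.
The lemma follows by induction along the tree.
\end{proof}

We thus speak of \defn{generic valuations}.
We fix an initial cluster~$X_\circ$ and identify~$\Lambda_v$ with~$\Z^n$ through the basis~$\g_v(X_\circ)$.
The \defn{$\g$-vector}~$\g_v(x)$ of a cluster variable is then its leading exponent in~$X_\circ$.

\begin{example}
\label{exm:monomial}
For a cluster~$Y$ and~$\omega\in\R^Y$, the formula~$v_\omega(f):=\min\{\dotprod{a}{\omega}\mid a\in\supp_Y(f)\}$ on Laurent polynomials defines a valuation which is trivial on~$K$.
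It is generic when the coordinates of~$\omega$ are linearly independent over~$\Q$, and such~$\omega$ are dense in~$\R^Y$.
\end{example}

\section{Polyhedral geometry and fans}
\label{sec:fans}

The \defn{normal cone} of a closed convex set~$P\subseteq\R^n$ at a point~$\p\in P$ consists of the linear forms maximized over~$P$ at~$\p$.
The normal cones of a polyhedron form its \defn{normal fan}.
A fan is \defn{polytopal} if it is the normal fan of a polytope, and \defn{unimodular} if its maximal cones are spanned by bases of~$\Z^n$.
Our first criterion does not assume that a fan is given.

\begin{lemma}
\label{lem:local}
Let~$S$ be any set, let~$\g:S\to\R^n$ and~$h:S\to\R$, and let
\[
P:=\{\p\in\R^n\mid\dotprod{\g(z)}{\p}\le h(z)\text{ for all }z\in S\}.
\]
Let~$X\subseteq S$ index a basis~$\g(X)$ of~$\R^n$, and let~$\p(X)$ be the point where the inequalities indexed by~$X$ are equalities.
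Assume that~$\p(X)\in P$ and that, for each~$x\in X$, some point~$\q_x\in P$ satisfies the inequality of~$x$ strictly and those of~$X\ssm\{x\}$ with equality.
Then~$P$ coincides near~$\p(X)$ with the simplicial cone defined by the inequalities of~$X$.
In particular, $\R_{\ge0}\,\g(X)$ and its faces are normal cones of~$P$.
\end{lemma}

\begin{proof}
The set~$P$ lies in this simplicial cone.
It contains the apex~$\p(X)$ and a further point~$\q_x$ on each ray.
The convex hull of these~$n+1$ points is a neighborhood of the apex in the cone.
\end{proof}

The second criterion is classical, see~\cite[Lem.~2.1]{CFZ} and~\cite[Sect.~1]{PPPP}.

\begin{proposition}
\label{prop:wall}
Let~$\Fan$ be a complete simplicial fan whose rays are spanned by vectors~$\g(z)$, $z\in S$, and let~$h:S\to\R$.
Then~$\Fan$ is the normal fan of~$\{\p\mid\dotprod{\g(z)}{\p}\le h(z)\text{ for all }z\in S\}$ if and only if
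\[
\gamma\,h(x)+\gamma'h(x')>\sum_{y\in X\cap X'}a_y\,h(y)
\]
for any two maximal cones indexed by~$X$ and~$X'$ with~$X\ssm\{x\}=X'\ssm\{x'\}$ and~$x\neq x'$, where $\gamma\,\g(x)+\gamma'\g(x')=\sum_{y\in X\cap X'}a_y\,\g(y)$ and~$\gamma,\gamma'>0$.
\end{proposition}

\section{The $\g$-vector fan}
\label{sec:gfan}

In this section, the Laurent pattern need not have finite type.
For a function~$h:\cX\to\R$, a cluster variable~$x$, a cluster~$X$ and an exponent~$a\in\supp_X(x)$, define the \defn{slack}
\[
\sigma_h(x,X,a):=h(x)-\dotprod{a}{h}.
\]
It is linear in~$h$.
For a generic valuation~$v$, let~$\p_v^h(X)\in\R^n$ be the point with~$\dotprod{\g_v(y)}{\p_v^h(X)}=h(y)$ for all~$y\in X$.
By~(L) and~\eqref{eq:leading}, if~$a$ is the leading exponent of~$x$ in~$X$, then
\begin{equation}
\label{eq:slack}
\dotprod{\g_v(x)}{\p_v^h(X)}=h(x)-\sigma_h(x,X,a).
\end{equation}
We therefore look for functions with nonnegative slacks.

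\begin{definition}
The \defn{width}~$w_Y(x)$ of a cluster variable~$x$ in a cluster~$Y$ is the sum, over all~$y\in Y$, of the difference between the largest and the smallest exponent of~$y$ in the expansion of~$x$ in~$Y$.
\end{definition}

\begin{lemma}
\label{lem:width}
For all clusters~$X,Y$, all~$x\in\cX$ and all~$a\in\supp_X(x)$, we have~$\sigma_{w_Y}(x,X,a)\ge0$.
If~$x$ is not a monomial in~$X$, then~$\sigma_{w_X}(x,X,a)\ge1$.
\end{lemma}

\begin{proof}
Consider the valuations~$v_\omega$ of Example~\ref{exm:monomial}, for~$\omega\in\R^Y$.
When the coordinates of~$\omega$ are independent over~$\Q$, the valuation~$v_\omega$ is generic for~$X$ by Lemma~\ref{lem:generic}.
Since it is trivial on~$K$, we get
\[
v_\omega(x)=\min_{b\in\supp_X(x)}\;\sum_{z\in X}b_z\,v_\omega(z)\;\le\;\sum_{z\in X}a_z\,v_\omega(z).
\]
By continuity, this inequality holds for all~$\omega\in\R^Y$.
The function~$-v_\omega$ thus has nonnegative slacks, and so does~$w_Y=-\sum_{y\in Y}(v_{e_y}+v_{-e_y})$.
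Finally, $w_X$ vanishes on~$X$.
Hence~$\sigma_{w_X}(x,X,a)=w_X(x)$, which is at least~$1$ when~$x$ has two or more terms.
\end{proof}

Widths do not detect exchange polynomials with a single term.
For these we use the coefficients.
Let~$\Omega:K^\times\to\Z$ be the homomorphism sending the units of~$R$ to~$0$ and its primes to~$1$.
Let~$v$ be a generic valuation which is trivial on~$K$.
The leading coefficient in~$X_\circ$ is then multiplicative, and extends to a homomorphism~$\lc_v:\FF^\times\to K^\times$ which is the identity on~$K^\times$.
Set~$\ell_v:=\Omega\circ\lc_v$.

\begin{lemma}
\label{lem:coefficient}
If~$cX^a$ is the leading term of~$x$ in~$X$ for this valuation~$v$, then~$\sigma_{\ell_v}(x,X,a)=\Omega(c)$.
This number is nonnegative, and vanishes only if~$c$ is a unit of~$R$.
\end{lemma}

\begin{proof}
Either~$x=cX^a$ or~$v(x-cX^a)>v(x)$.
After clearing denominators, the two functions~$x$ and~$cX^a$ thus have the same leading term in~$X_\circ$.
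Hence~$\lc_v(x)=c\prod_{y\in X}\lc_v(y)^{a_y}$.
Apply~$\Omega$, and note that~$c\in R$ by~(L).
\end{proof}

From now on, $\ell$ denotes the function~$\ell_v$ for one fixed choice of such a valuation.

\begin{proposition}
\label{prop:heights}
Let~$\cK$ be a finite set of clusters with union~$S$, and let
\begin{equation}
\label{eq:height}
h:=\ell+M\sum_{Y\in\cK}w_Y,
\end{equation}
where the integer~$M$ exceeds the finitely many numbers~$|\sigma_\ell(x,X,a)|$ with~$x\in S$ and~$X\in\cK$.
Then $\sigma_h(x,X,a)\ge0$ for all~$x\in S$, $X\in\cK$ and~$a\in\supp_X(x)$.
The inequality is strict unless~$x$ is invertible in~$R[X^{\pm1}]$.
\end{proposition}

\begin{proof}
If~$x$ is not a monomial in~$X$, then~$\sigma_h(x,X,a)\ge\sigma_\ell(x,X,a)+M>0$ by Lemma~\ref{lem:width}.
If~$x=cX^a$, then this is its leading term for every generic valuation.
Lemmas~\ref{lem:width} and~\ref{lem:coefficient} then give~$\sigma_h(x,X,a)\ge\Omega(c)$.
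\end{proof}

\begin{theorem}
\label{thm:fan}
For any Laurent pattern and any generic valuation~$v$, the map~$\g_v$ is injective on~$\cX$.
The cones~$\R_{\ge0}\,\g_v(X)$ of the clusters~$X$, together with their faces, form a unimodular fan~$\Fan_v$ realizing the cluster complex.
Any finitely many cones of~$\Fan_v$ are normal cones of one polyhedron.
\end{theorem}

\begin{proof}
Take finitely many clusters.
For each such cluster~$X$ and each~$x\in X$, choose an adjacent cluster~$X_x$ obtained by exchanging~$x$.
Let~$\cK$ consist of all these clusters~$X$ and~$X_x$, and let~$S$ and~$h$ be as in Proposition~\ref{prop:heights}.
Consider the polyhedron
\[
P:=\{\p\in\R^n\mid\dotprod{\g_v(z)}{\p}\le h(z)\text{ for all }z\in S\}.
\]
By~\eqref{eq:slack}, it contains all the points~$\p_v^h(X)$ and~$\p_v^h(X_x)$.
As~$x$ is not invertible in~$R[X_x^{\pm1}]$, the point~$\q_x:=\p_v^h(X_x)$ satisfies the inequality of~$x$ strictly.
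It satisfies those of~$X\ssm\{x\}$ with equality.
By Lemma~\ref{lem:local}, the cones of the chosen clusters are normal cones of~$P$.
In particular, any two cones~$\R_{\ge0}\,\g_v(X)$ meet along a common face.
They are unimodular by Lemma~\ref{lem:generic}.

Suppose now that~$\g_v(x)=\g_v(y)$, and choose~$\cK$ containing clusters~$X\ni x$ and~$Y\ni y$.
The leading exponent of~$x$ in~$Y$ is~$e_y$, and that of~$y$ in~$X$ is~$e_x$.
The corresponding slacks are~$h(x)-h(y)$ and~$h(y)-h(x)$, so both vanish.
By Proposition~\ref{prop:heights}, $x$ is a unit of~$R$ times~$y$, that is, $x=y$.
Since $\g$-vectors are primitive, distinct cluster variables span distinct rays.
Thus~$\Fan_v$ realizes the cluster complex.
\end{proof}

We call~$\Fan_v$ the \defn{$\g$-vector fan} of~$v$.
A cone of codimension~$1$ in a fan lies in at most two full-dimensional cones.
Hence the variable~$x'$ in an exchange relation is determined by~$X$ and~$x$.

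\section{Polytopality}
\label{sec:polytopality}

The next definition extends that of~\cite[Sect.~5]{HPS} from binomials to arbitrary exchange polynomials.
Unlike~\cite{HPS}, we do not require~$h$ to be positive.

\begin{definition}
A function~$h:\cX\to\R$ is \defn{exchange submodular} if, for every exchange relation~$xx'=F$ between adjacent clusters~$X$ and~$X'$,
\[
h(x)+h(x')>\max_{a\in\supp_X(F)}\dotprod{a}{h}.
\]
\end{definition}

Equivalently, all slacks~$\sigma_h(x',X,a)$ are positive.

\begin{theorem}
\label{thm:polytopality}
Consider a Laurent pattern of finite type.
\begin{enumerate}[(i)]
\item The function~\eqref{eq:height}, where~$\cK$ is the set of all clusters, is exchange submodular.
\item The fan~$\Fan_v$ is complete for every generic valuation~$v$.
\item A function~$h$ is exchange submodular if and only if~$\Fan_v$ is the normal fan of~$\Asso_v^h$ for every generic valuation~$v$.
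The vertices of~$\Asso_v^h$ are then the points~$\p_v^h(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(i) follows from Proposition~\ref{prop:heights}, since~$x'$ is not invertible in~$R[X^{\pm1}]$.

For~(ii), take this function~$h$.
The proof of Theorem~\ref{thm:fan} shows that each~$\p_v^h(X)$ is a vertex of the polyhedron~$\Asso_v^h$, with normal cone~$\R_{\ge0}\,\g_v(X)$.
This vertex lies on exactly~$n$ edges.
They contain the vertices~$\p_v^h(X_x)$ for~$x\in X$, and therefore end there.
The graph of vertices and bounded edges of a pointed polyhedron is connected.
Hence all vertices are of the form~$\p_v^h(X)$ and all edges are bounded.
Thus~$\Asso_v^h$ is a polytope with normal fan~$\Fan_v$, which is therefore complete.

For~(iii), note that two maximal cones of~$\Fan_v$ sharing a facet come from adjacent clusters, and that their linear dependence is~\eqref{eq:dependence}.
If~$h$ is exchange submodular, Proposition~\ref{prop:wall} thus applies for every~$v$.
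Conversely, let~$xx'=F$ be an exchange relation and let~$a$ be a vertex of~$\conv(\supp_X(F))$.
Then~$a$ is the leading exponent of~$F$ for some generic~$v_\omega$ with~$\omega\in\R^X$.
Proposition~\ref{prop:wall} for this valuation gives~$h(x)+h(x')>\dotprod{a}{h}$.
The inequalities for the other exponents follow by convexity.
\end{proof}

The function~\eqref{eq:height} is integer valued and each~$\g_v(X)$ is a basis of~$\Z^n$.
The points~$\p_v^h(X)$ are therefore lattice points, which completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
When no exchange polynomial is a monomial, Lemma~\ref{lem:width} shows that the total width~$\sum_Yw_Y$ is already exchange submodular.
\end{remark}

\section{Three families of examples}
\label{sec:examples}

\subsection{Cluster algebras}
\label{subsec:cluster}

A cluster algebra of geometric type gives a Laurent pattern over $R=\Z[p_1^{\pm1},\dots,p_m^{\pm1}]$.
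Indeed, a sum of two monomials with coefficient~$1$ is not invertible, and~(L) is the Laurent phenomenon~\cite{FZ1}.

Assume that the coefficients are principal at~$X_\circ$.
Order~$\Z\times\Z^n$ lexicographically, and let~$v$ send a Laurent polynomial to the least pair~$(b_1+\dots+b_n,\,a)$ over its monomials~$p^bX_\circ^a$.
This valuation is generic.
A cluster variable with usual $\g$-vector~$\g$ equals~$X_\circ^{\g}$ times a polynomial in monomials~$\hat y_1,\dots,\hat y_n$, where~$\hat y_i$ is~$p_i$ times a monomial in~$X_\circ$~\cite[Coro.~6.3]{FZ4}.
This polynomial has constant term~$1$~\cite{GHKK}.
Hence~$\g_v$ is the usual $\g$-vector, and Theorem~\ref{thm:polytopality} returns the associahedra of~\cite{HPS}.

\subsection{LP algebras}

A seed of an LP algebra over~$R$ consists of a cluster~$X$ and, for each~$x\in X$, an irreducible polynomial~$F_x\in R[X\ssm\{x\}]$ divisible by no variable~\cite[Sect.~2]{LP1}.
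Mutation replaces~$x$ by~$x'=\hat F_x/x$, where~$\hat F_x$ is~$F_x$ divided by a suitable product of variables of~$X\ssm\{x\}$.
Two seeds are \defn{equivalent} if their variables and polynomials agree up to units of~$R$.
We take seeds up to equivalence and variables up to units.

\begin{proof}[Proof of Corollary~\ref{coro:LP}]
Mutate an initial seed along~$\mathbb{T}_n$.
The Laurent polynomial~$\hat F_x$ is not invertible, so~(E) holds, and~(L) is~\cite[Thm.~5.1]{LP1}.
A finite type LP algebra thus gives a Laurent pattern of finite type.
By Theorem~\ref{thm:main}, its cluster complex is the boundary complex of a polytope polar to~$\Asso_v^h$.
Moreover, a cluster~$X$ and a variable~$x\in X$ determine~$x'$ by Theorem~\ref{thm:fan}.
They hence determine~$\hat F_x=xx'$ and~$F_x$ up to units.
Seeds are thus determined by their clusters, and the exchange graph is the graph of~$\Asso_v^h$.
\end{proof}

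O.~Daisey proved that every LP algebra with a linear seed has finite type~\cite{Daisey}.
Its exchange graph is therefore the graph of a polytope, as anticipated in~\cite[Sect.~7]{LP2}.

\begin{example}
Let~$p$ be a prime of~$R$, and consider the seed with cluster~$\{x,y\}$ and~$F_x=F_y=p$.
Its cluster variables are~$x$, $y$ and~$z=p/(xy)$, with $\g$-vectors~$(1,0)$, $(0,1)$ and~$(-1,-1)$.
All widths vanish, and~$h=\ell$ takes the values~$0,0,1$.
The polytope~$\Asso_v^h$ is a triangle.
\end{example}

\subsection{Monomial patterns}

The last family is the usual toric degeneration attached to a convex piecewise linear function.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
One direction is Theorem~\ref{thm:main}.
For the other, let~$\Fan$ be a polytopal unimodular fan.
The inequalities of Proposition~\ref{prop:wall} are strict, homogeneous and rational.
Hence~$\Fan$ is the normal fan of a polytope with integer right hand sides~$h(r)$, indexed by the primitive generators~$r$ of the rays.
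Take~$R=\Z[t]$ and~$x_r:=t^{h(r)}z^r\in\Q(t)(z_1,\dots,z_n)$.
Each maximal cone gives a cluster, and we place these clusters on~$\mathbb{T}_n$ by crossing facets, starting from any maximal cone.

Write a generator as~$r=\sum_sa_s\,s$ in the basis given by a maximal cone.
Then
\[
x_r=t^{\,h(r)-\sum_sa_sh(s)}\prod_sx_s^{a_s}.
\]
The exponent of~$t$ is nonnegative, since the vertex normal to this cone satisfies the inequality of~$r$.
This is~(L).
For two cones sharing a facet, unimodularity gives a dependence~$r+r'=\sum_sa_s\,s$ over the generators~$s$ of this facet.
By Proposition~\ref{prop:wall}, $x_rx_{r'}$ is a positive power of~$t$ times~$\prod_sx_s^{a_s}$.
This is~(E).
Finally, $\g_v(x_r)$ is the coordinate vector of~$r$ in the basis given by the initial cone.
\end{proof}

\begin{remark}
The non-invertibility in~(E) cannot be dropped.
Without it, the variables~$x_r=z^r$ would produce every complete unimodular fan, polytopal or not.
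\end{remark}

\section{Further properties}
\label{sec:properties}

\subsection{Infinite type}

When~$\cX$ is infinite, the inequalities of Theorem~\ref{thm:main} still define a closed convex set~$\Asso_v^h$.

\begin{theorem}
\label{thm:infinite}
Consider any Laurent pattern and a generic valuation~$v$.
Assume that~$v$ is trivial on~$K$, or that no exchange polynomial is a monomial.
Then there is~$h:\cX\to\R$ such that every cone of~$\Fan_v$ is a normal cone of~$\Asso_v^h$.
In the second case, $h$ can be chosen independently of~$v$.
\end{theorem}

\begin{proof}
Enumerate the clusters as~$Y_1,Y_2,\dots$ and the cluster variables as~$z_1,z_2,\dots$, and set
\[
W:=\sum_j\frac{2^{-j}}{1+\max_{i\le j}w_{Y_j}(z_i)}\;w_{Y_j}.
\]
This series converges at each cluster variable.
By Lemma~\ref{lem:width}, $\sigma_W(x,X,a)$ is nonnegative, and it is positive when~$x$ is not a monomial in~$X$.
Take~$h=W+\ell_v$ in the first case and~$h=W$ in the second.
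By Lemma~\ref{lem:coefficient}, in both cases the slacks of~$h$ at the leading exponents for~$v$ are nonnegative.
They are positive for a variable~$x$ and a cluster~$X_x$ obtained by exchanging it.
By~\eqref{eq:slack}, Lemma~\ref{lem:local} applies to every cluster~$X$, with~$S=\cX$ and~$\q_x=\p_v^h(X_x)$.
\end{proof}

We do not know whether the additional assumption is needed.

\subsection{Universal associahedron}
\label{subsec:universal}

Return to finite type and fix an exchange submodular function~$h$.
Since~$\g_v(x)\in\supp_{X_\circ}(x)$, only finitely many maps~$\g_v$ occur on~$\cX$.
For a nonempty finite set~$\cV$ of generic valuations, possibly representing all these maps, define the \defn{universal associahedron}
\[
\Asso^h_\cV:=\conv\big\{(\p_v^h(X))_{v\in\cV}\;\big|\;X\text{ a cluster}\big\}.
\]
It projects onto~$\Asso_v^h$ for each~$v\in\cV$, so its vertices are in bijection with the clusters.
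It is also the smallest such polytope.
Indeed, suppose that a polytope~$Q$ has vertices~$\q(X)$ labeled by the clusters, and admits affine maps~$\pi_v$ with~$\pi_v(\q(X))=\p_v^h(X)$.
Then~$(\pi_v)_{v\in\cV}$ maps~$Q$ onto~$\Asso^h_\cV$, so that~$\dim Q\ge\dim\Asso^h_\cV$.

From now on, we consider a cluster algebra of connected Dynkin type, with~$N$ cluster variables.
Let~$(b_{zx})_{z,x\in X}$ be the exchange matrix of the cluster~$X$, with the conventions of~\cite{FZ4}.
There are unique positive numbers~$(d_x)_{x\in X}$ with minimum~$1$ such that~$d_zb_{zx}=-d_xb_{xz}$, and mutation preserves them.
The clusters containing~$x$ are the vertices of a facet of an associahedron, so they form a connected graph.
Hence~$d_x$ depends only on~$x$.

We write~$\g_T$ for the usual $\g$-vectors with respect to a cluster~$T$, and~$\p_T(X)\in\R^T$ for the vertices of the corresponding associahedron.
We use three known facts on universal coefficients.
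\begin{enumerate}
\item[(U1)] There is one coefficient variable~$p_y$ for each~$y\in\cX$.
The exchange relation of~$x$ in~$X$ is
\[
xx'=p^{u^+}M^++p^{u^-}M^-,\qquad M^\pm=\prod_{z\in X}z^{\max(\pm b_{zx},0)},
\]
where~$u^+$ and~$u^-$ are the positive and negative parts of a vector~$u=u(X,x)\in\Z^\cX$.
For each cluster~$T$, setting~$p_y=1$ for~$y\notin T$ gives principal coefficients at~$T$.
See~\cite[Sect.~12]{FZ4}, \cite[Thm.~10.12]{Reading} and~\cite[Sect.~2.4]{HPS}.
\item[(U2)] The nonzero entries of the $\mathbf{c}$-vector~$u(X,x)|_T$ all have the same sign.
The vectors $\big(d_yu_y(X,x)/d_x\big)_{y\in T}$, for~$x\in X$, form the basis dual to~$\g_T(X)$.
See~\cite{GHKK,NZ}.
\item[(U3)] For each~$y\in\cX$, there is an exchange relation in which one of the monomials~$p^{u^\pm}$ is~$p_y$, while the other involves~$p_z$ exactly when~$z$ is \defn{incompatible} with~$y$, that is, shares no cluster with~$y$.
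These are the primitive exchange relations of~\cite[Prop.~5.6]{YZ}.
\end{enumerate}

The universal associahedron of~\cite{HPS} is the convex hull~$\Asso^h_{\mathrm{un}}$ of the points~$\pun(X)\in\R^\cX$ with
\begin{equation}
\label{eq:pun}
\pun(X)_y=\sum_{x\in X}h(x)\,\frac{d_y}{d_x}\,u_y(X,x).
\end{equation}
By~(U2), the restriction of~$\pun(X)$ to a cluster~$T$ is~$\p_T(X)$.
The injective linear map~$\p\mapsto(\p|_T)_T$ thus sends~$\Asso^h_{\mathrm{un}}$ onto the convex hull of the points~$(\p_T(X))_T$.
As above, its dimension is therefore minimal among the polytopes that project onto all these associahedra compatibly with the labels.
Note also that~$\pun(X)_y\le h(y)$, with equality exactly when~$y\in X$.
Hence the clusters containing~$y$ are the vertices of a face of~$\Asso^h_{\mathrm{un}}$.

\subsection{Dimension}

We extend functions on~$\cX$ additively to the monomials~$M^\pm$.
The following description of gradings is known in closely related forms, see~\cite{PPPP,INT}.
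We include the short proof.

\begin{lemma}
\label{lem:grading}
There is a linear map~$\kappa:\R^\cX\to\R^\cX$ such that, for all~$f\in\R^\cX$, every exchange relation and both signs,
\[
f(x)+f(x')-f(M^\pm)=\dotprod{u^\pm}{\kappa(f)}.
\]
\end{lemma}

\begin{proof}
Assign real degrees to the initial cluster variables and to the~$p_y$, so that the~$n$ initial ratios $\hat y=p^uM^+/M^-$ have degree~$0$.
These gradings form a vector space of dimension at least~$N$.
The ratios~$\hat y$ of any seed are rational functions of the initial ones~\cite[Prop.~3.9]{FZ4}.
Hence all cluster variables and all exchange relations are homogeneous.
By~(U3), the degrees of the cluster variables determine those of the~$p_y$.
Restricting a grading to~$\cX$ is thus injective, and hence bijective onto~$\R^\cX$.
Let~$\kappa(f)_y$ be the degree of~$p_y$ in the grading that restricts to~$f$.
\end{proof}

Subtracting the two identities gives~$\dotprod{u(X,x)}{\kappa(f)}=-\sum_{z\in X}f(z)\,b_{zx}$.
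With~\eqref{eq:pun}, this yields
\begin{equation}
\label{eq:pairing}
\sum_{y\in\cX}\frac{\kappa(f)_y}{d_y}\,\pun(X)_y=-\sum_{z,x\in X}f(z)\,\frac{b_{zx}}{d_x}\,h(x).
\end{equation}

\begin{theorem}
\label{thm:dimension}
For every exchange submodular function~$h$, the affine hull of~$\Asso^h_{\mathrm{un}}$ is the hyperplane of equation~$\sum_{y\in\cX}\kappa(h)_y\,\p_y/d_y=0$.
\end{theorem}

\begin{proof}
All entries of~$\kappa(h)$ are positive, by~(U3) and exchange submodularity.
The matrix~$(b_{zx}/d_x)$ is skew-symmetric, so~\eqref{eq:pairing} with~$f=h$ shows that the polytope lies in this hyperplane.

Consider adjacent clusters~$X$ and~$X'$, and set~$\lambda^\pm:=h(x)+h(x')-h(M^\pm)>0$.
We claim that
\begin{equation}
\label{eq:edge}
\pun(X')_y-\pun(X)_y=\frac{d_y}{d_x}\,\big(\lambda^+u_y^--\lambda^-u_y^+\big)\qquad\text{for all }y\in\cX.
\end{equation}
Choose a cluster~$T$ containing~$y$, and suppose first that~$u|_T\ge0$.
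With principal coefficients at~$T$, the monomial~$M^-$ then has coefficient~$1$, so that~$\g_T(x)+\g_T(x')=\g_T(M^-)$.
The vector~$\p_T(X')-\p_T(X)$ thus pairs to~$-\lambda^-$ with~$\g_T(x)$, and to~$0$ with~$\g_T(z)$ for~$z\in X\cap X'$.
By~(U2), its $y$-coordinate is~$-\lambda^-d_yu_y/d_x$.
If~$u|_T\le0$, the same argument gives~$-\lambda^+d_yu_y/d_x$.
This proves~\eqref{eq:edge}.

Now let~$\varphi\in\R^\cX$ be such that~$\sum_y\varphi_y\p_y/d_y$ is constant on the polytope.
Subtracting a multiple of~$\kappa(h)$, we may assume that~$\varphi$ is nonnegative and has a zero entry.
By~\eqref{eq:edge}, every exchange relation satisfies
\[
\lambda^+\dotprod{u^-}{\varphi}=\lambda^-\dotprod{u^+}{\varphi}.
\]
If~$\varphi_y=0$, the relation given by~(U3) therefore forces~$\varphi_z=0$ for all~$z$ incompatible with~$y$.

It remains to see that the incompatibility graph on~$\cX$ is connected.
Index~$\cX$ by the almost positive roots.
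A negative simple root~$-\alpha$ is incompatible with a positive root~$\beta$ exactly when~$\alpha$ occurs in~$\beta$~\cite{FZY,FZ2}.
Every positive root is thus incompatible with some negative simple root, and the highest root is incompatible with all of them.
Hence~$\varphi=0$, so the hyperplane is the affine hull.
\end{proof}

\subsection{Face lattice}

In type~$A_4$, the clusters are the triangulations of a heptagon with vertex set~$\Z/7\Z$.
We write~$h_{ij}$ for the value of~$h$ on the diagonal~$ij$, and set~$h_{i,i+1}=0$.

All exchange matrices of this type are invertible.
If~$\kappa(f)=0$, then~$\sum_zf(z)b_{zx}=0$ in every cluster, so~$f=0$.
Thus~$\kappa$ is invertible.
By~\eqref{eq:pairing}, its transpose sends the vertices~$\pun(X)$, up to a global sign, to the following points~$\q(X)\in\R^\cX$.
If~$ik\notin X$, then~$\q(X)_{ik}=0$.
If~$ik\in X$ is the diagonal of the quadrilateral~$i,j,k,l$ of~$X$, in cyclic order, then
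\[
\q(X)_{ik}=(h_{ij}-h_{jk})+(h_{kl}-h_{li}).
\]

\begin{theorem}
\label{thm:edges}
In type~$A_4$, there are two positive exchange submodular functions whose universal associahedra have different numbers of edges.
\end{theorem}

\begin{proof}
Set~$\alpha_i=h_{i,i+2}$ and~$\beta_i=h_{i,i+3}$.
The function~$h$ is exchange submodular as soon as
\[
\alpha_i+\alpha_{i+1}>\beta_i\qquad\text{and}\qquad\beta_i+\beta_{i+1}>\alpha_{i+1}+\beta_{i+4}\qquad\text{for all }i.
\]
Indeed, these are the inequalities~$h_{rs}+h_{r+1,s+1}>h_{r,s+1}+h_{r+1,s}$ for disjoint sides~$\{r,r+1\}$ and~$\{s,s+1\}$, and every exchange inequality is a telescoping sum of them.
They hold for the two functions
\[
\begin{array}{c|c|c}
 & (\alpha_0,\dots,\alpha_6) & (\beta_0,\dots,\beta_6)\\ \hline
h' & (1,4,2,2,4,1,3) & (4,5,2,5,4,3,3)\\
h'' & (2,2,4,4,2,2,5) & (2,5,6,5,2,6,6).
\end{array}
\]
Consider the face formed by the fourteen triangulations containing the diagonal~$16$.
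It contains
\[
D=\{16,13,35,15\}\qquad\text{and}\qquad D'=\{16,24,46,26\}.
\]
The other twelve triangulations form three groups of four, according to which of the diagonals~$14$, $25$ and~$36$ they contain.

\smallskip
\noindent\emph{For~$h'$, the segment~$[\q(D),\q(D')]$ is not an edge.}
We check that the sum of the other twelve vertices is~$6\q(D)+6\q(D')$.
On their respective groups, the coordinates~$14$, $25$ and~$36$ take the four values in
\[
\{-2,4\}+\{-3,1\},\qquad\{-2,2\}+\{-3,3\}\qquad\text{and}\qquad\{-4,2\}+\{-1,3\}.
\]
In each case these add up to~$0$, and these coordinates vanish at~$D$ and~$D'$.
Each of the coordinates~$13$, $35$ and~$15$ equals~$-1$ at~$D$ and~$0$ at~$D'$.
It takes the values~$-5,-5,2,2$ on the four other triangulations containing that diagonal.
The reflection~$i\mapsto-i$ preserves~$h'$, swaps~$D$ and~$D'$, and changes the sign of~$\q$.
This settles the coordinates~$46$, $24$ and~$26$, and shows that both sums vanish in the coordinate~$16$.
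The remaining coordinates vanish on the whole face.
The midpoint of the segment is thus the barycenter of twelve other vertices.

\smallskip
\noindent\emph{For~$h''$, this segment is an edge.}
On their respective groups, the coordinate~$14$ takes the negative values in~$\{-4,2\}+\{-6,-3\}$, and the coordinate~$36$ takes the positive values in~$\{-2,4\}+\{3,6\}$.
Maximizing~$\q_{14}-\q_{36}$ over our face thus leaves~$D$, $D'$ and the group of~$25$.
The form~$\q_{46}-\q_{13}$ equals~$2$ at~$D$ and at~$D'$, and vanishes on the group of~$25$.
Maximizing it leaves exactly~$D$ and~$D'$.

\smallskip
Finally, let~$h$ move along the segment from~$h'$ to~$h''$.
It stays positive and exchange submodular.
For each pair of clusters, the set of parameters for which they span an edge is open.
Indeed, a linear form maximized exactly at two distinct vertices can be perturbed along with them.
If the number of edges were constant, each of these finitely many open sets would also be closed, and hence empty or the whole segment.
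This fails for the pair~$D,D'$.
\end{proof}

Section~\ref{subsec:universal} and Theorems~\ref{thm:dimension} and~\ref{thm:edges} together prove Theorem~\ref{thm:universal}.

\end{document}
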